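\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
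\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lip}{\mathrm{Lip}}

\begin{document}

\title[A minimality criterion for cavities of arbitrary shape]
{A quantitative minimality criterion\\ for cavities of arbitrary shape in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cavities with surface tension in a linearly elastic body in $\R^n$, $n\ge2$, without assuming starshapedness. We show that a smooth critical point with positive second variation is a strict local minimizer among cavities of finite perimeter and displacements with cracks, and we prove a quadratic estimate with the optimal constant. With no assumption on the second variation, we show that minimality under smooth perturbations implies minimality in this class.
\end{abstract}
\maketitle

\section{Introduction}

The shape of a cavity in a stressed solid results from two opposite effects. Surface tension favours a regular boundary, while elastic energy can be released by making the boundary rough. The resulting instability was first analysed by Asaro and Tiller \cite{AT} and by Grinfeld \cite{Gr}. It occurs both for material voids and for epitaxial films, and it raises the question of which equilibria are local minimizers of the total energy.

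For two-dimensional films, Fusco and Morini \cite{FM} proved that a positive second variation is sufficient. The corresponding result for cavities is due to Capriani, Julin and Pisante \cite[Theorem 5.1]{CJP}, who worked in the setting of \cite{FFLM}. They showed that a smooth critical cavity $F\subset\R^2$ with positive second variation beats every competitor $E$ close to it in the Hausdorff distance by at least $c|E\Delta F|^2$. Both $F$ and $E$ have to be starshaped, and the removal of this assumption is posed in \cite{CJP} as an open problem.

Since then, the relaxed energy of general cavities has been identified in every dimension by Crismale and Friedrich \cite{CF}, and the second variation of general cavities has been used by Fusco, Julin and Morini \cite{FJM} to study the surface diffusion flow. To our knowledge, however, the minimality criterion has not been extended. The known proofs of such criteria replace a competitor by the solution of a penalized problem and then appeal to regularity theory, see also \cite{AFM,BM,CL}. In elasticity this theory is a serious obstacle. For lack of it, the three-dimensional criterion of Bonacini \cite{Bon} for films applies only to competitors with a uniform bound on the deformation gradient.

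We consider a body $\Omega\subset\R^n$, $n\ge 2$, with prescribed boundary displacement, and the energy
\[
\F(E,v)=\int_{\Omega\setminus E}Q(e(v))\,dx+\int_{\partial^*E}\vp(\nu_E)\,d\Ha+\kappa\,\Ha(\Sigma).
\]
The cavity $E$ is any set of finite perimeter with given volume, $e(v)$ is the strain of the displacement $v$, and $\Sigma$ is the set of cracks. The elasticity $Q$ and the surface tension $\vp$ may be anisotropic, and $\kappa>0$ is arbitrary (see Section \ref{sec:prel}).

Our main result is Theorem \ref{thm:main}. Let $(F,u)$ be a smooth critical pair with $F\Subset\Omega$ of any shape and topology. Then the second variation is positive if and only if
\begin{equation}\label{eq:intro}
\F(E,v)\ge\F(F,u)+c\,\D(E,v;F)
\end{equation}
for all $(E,v)$ close to $(F,u)$. Besides $|E\Delta F|^2$, the quantity $\D$ contains the $L^2$-oscillation of the normal, as in \cite{FJ}, the area of the cracks, and the squared $L^2$-distance of the strains. We also find the optimal constant in front of $|E\Delta F|^2$. Closeness means that $|E\Delta F|$ is small and that $v$ does not release a definite amount of elastic energy. In particular, we obtain local minimality for the Hausdorff distance, as in \cite{CJP}, and for the convergence of $(\chi_E,v)$ in measure. Smallness of $|E\Delta F|$ alone is not enough, by Proposition \ref{prop:ball}.

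We then remove the assumption on the second variation. Theorem \ref{thm:red} reduces the local minimality of an arbitrary smooth critical pair to that of a function of finitely many variables. As a consequence, a pair which is minimal under smooth perturbations is minimal among all close competitors. If $\vp$ is analytic, for instance Euclidean, it also satisfies an estimate of \L ojasiewicz type (Corollary \ref{cor:deg}). As in \cite{CJP}, the critical cavity is always smooth and does not touch $\partial\Omega$; the competitors are not restricted in this way.

The paper is organized as follows. In Section \ref{sec:2nd} we recall the second variation and perform a Lyapunov--Schmidt reduction. Its use together with the \L ojasiewicz inequality goes back to Simon \cite{Si} and, for isoperimetric problems, to Chodosh, Engelstein and Spolaor \cite{CES}. Section \ref{sec:exp} is the core of the paper. There we expand the energy to second order along arbitrary sequences of competitors, with no regularity theory for minimizers. The surface term is measured by a relative energy $S$ of the kind used by Fischer and Hensel \cite{FH}; Hensel and Laux \cite{HL} recently used a calibration in this spirit to prove the quantitative isoperimetric inequality. The boundary of a competitor is a Lipschitz graph up to a set of area $O(S)$. We treat this set as an additional crack and remove all cracks by a theorem of Cagnetti, Chambolle and Scardia \cite{CCS}. This changes the configuration only in a volume $O(S^{n/(n-1)})=o(S)$, which is invisible at second order. The underlying principle, that small cracks do not pay in a bounded stress field, appears in the plane in \cite{CGP}. The minimality results are proved in Section \ref{sec:min}, and Section \ref{sec:ball} deals with a spherical cavity.

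\section{Preliminaries}\label{sec:prel}

Here we describe the model and state the results that we take from the literature. Integrals over hypersurfaces are taken with respect to $\Ha$.

Let $\Omega\subset\R^n$ be a bounded open set with smooth boundary, let $\Omega'\Supset\Omega$ be a ball and let $u_0\in C^\infty(\R^n;\R^n)$. The elastic energy density is $Q(M)=\frac12\C M:M$, where $\C$ is a constant tensor with the usual symmetries which is positive definite on symmetric matrices. The surface tension $\vp$ is positively $1$-homogeneous, smooth and positive in $\R^n\setminus\{0\}$, and $\nabla^2\vp(p)$ is positive definite on $p^\perp$ for $p\neq0$. Since $\vp-2c|\cdot|$ is convex for small $c>0$, we have
\begin{equation}\label{eq:ell}
\vp(p')-\nabla\vp(p)\cdot p'\ge c|p'-p|^2\qquad\text{if }|p|=|p'|=1.
\end{equation}

We refer to \cite{AFP} for sets of finite perimeter and to \cite{DM} for the space $GSBD$. A function $v$ in this space has an approximate symmetric gradient $e(v)$ and a jump set $J_v$. Those with $e(v)\in L^2$ and $\Ha(J_v)<\infty$ form the vector space $GSBD^2$. It contains every function which is of class $H^1_{\rm loc}$ outside a closed set of finite $\Ha$-measure and has square integrable strain. The admissible pairs are
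\[
X(u_0)=\{(E,v): E\subset\Omega\text{ of finite perimeter},\ v\in GSBD^2(\Omega'),\ v=0\text{ in }E,\ v=u_0\text{ in }\Omega'\setminus\Omega\}.
\]
The set of cracks is $\Sigma=J_v\cap E^{(0)}$, where $E^{(0)}$ is the set of points of density zero for $E$. Cracks may lie on $\partial\Omega$, and $J_v\subset\Sigma\cup\partial^*E$ up to an $\Ha$-null set. We fix $\kappa>0$ and set
\[
\F(E,v)=\W(v)+P_\vp(E)+\kappa\Ha(\Sigma),\qquad \W(v)=\int_\Omega Q(e(v))\,dx,\qquad P_\vp(E)=\int_{\partial^*E}\vp(\nu_E).
\]
For $\vp=|\cdot|$ and $\kappa=2$ this is the relaxed functional of \cite{CF}. Since $\kappa$ is arbitrary, our lower bounds also apply when cracks have an anisotropic cost.

The first result we need is \cite[Theorem 4.1 and Remark 4.3]{CCS}, combined with the isoperimetric inequality. The second follows from \cite[Theorem 1.1]{CC}.

\begin{theorem}\label{thm:CCS}
Let $U\subset\R^n$ be a bounded open Lipschitz set. For every $w\in GSBD^2(U)$ there are $z\in H^1(U;\R^n)$ and $\omega\subset U$ such that $z=w$ in $U\setminus\omega$ and
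\[
|\omega|\le C\,\Ha(J_w)^{\frac n{n-1}},\qquad \|e(z)\|_{L^2(U)}\le C\|e(w)\|_{L^2(U)}.
\]
The constant depends on $U$ only through the number and size of the cylinders in a covering of $\partial U$ by Lipschitz graphs, and through the Lipschitz constant of these graphs.
\end{theorem}

\begin{theorem}\label{thm:CC}
Let $U$ be bounded and open and let $v_k,v\in GSBD^2(U)$. If $v_k\to v$ in measure and $\|e(v_k)\|_{L^2}+\Ha(J_{v_k})$ is bounded, then $e(v_k)\rightharpoonup e(v)$ weakly in $L^2(U)$.
\end{theorem}

Let $F\Subset\Omega$ be a nonempty open set with smooth boundary $\Gamma$ and outer normal $\nu$, and let $\Omega_F=\Omega\setminus\overline F$. Neither $F$ nor $\Omega_F$ has to be connected. The \emph{elastic equilibrium} $u=u_F$ minimizes $\int_{\Omega_F}Q(e(\cdot))$ in $H^1(\Omega_F;\R^n)$ with boundary values $u_0$ on $\partial\Omega$. We set it equal to $u_0$ outside $\Omega$, and to zero in $F$ and in the components of $\Omega_F$ that do not reach $\partial\Omega$. By \cite{ADN}, $u$ is smooth up to the boundary of $\Omega_F$. The stress $\sigma=\C e(u)$ satisfies
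\[
\diver\sigma=0\ \text{ in }\Omega_F,\qquad\sigma\nu=0\ \text{ on }\Gamma.
\]
We write $\A=\{w\in H^1(\Omega_F;\R^n):w=0\text{ on }\partial\Omega\}$. The subscript $\tau$ denotes tangential operators, and $H_F=\diver_\tau(\nabla\vp(\nu))$ is the anisotropic mean curvature.

\begin{definition}
The pair $(F,u)$ is \emph{critical} if $H_F-Q(e(u))=\Lambda$ on $\Gamma$ for some $\Lambda\in\R$.
\end{definition}

\begin{definition}\label{def:close}
A pair $(E,v)\in X(u_0)$ is \emph{$\delta$-close} to $(F,u)$ if $|E|=|F|$, $|E\Delta F|\le\delta$, and at least one of the following holds:
\begin{itemize}
\item[(C1)] $\W(v)\ge\W(u)-\delta$;
\item[(C2)] $|\{x\in\Omega_F:|v-u|>\delta\}|\le\delta$;
\item[(C3)] $\Ha(\{x\in J_v:\dist(x,F)>\delta\})\le\delta$.
\end{itemize}
\end{definition}

Let $\pi(x)$ be a measurable choice of a point of $\Gamma$ nearest to $x$. We measure the deviation of $(E,v)$ from $(F,u_F)$ by
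\[
\D(E,v;F)=|E\Delta F|^2+\int_{\partial^*E}\big(|x-\pi(x)|^2+|\nu_E-\nu\circ\pi|^2\big)+\Ha(\Sigma)+\int_{\Omega\setminus(E\cup F)}|e(v)-e(u_F)|^2\,dx.
\]

Finally we introduce normal coordinates. Let $d$ be the signed distance from $\Gamma$, negative in $F$, and let $\bB=\nabla^2d$. Fix $\rho>0$ such that $d$ is smooth in $\{|d|<4\rho\}\Subset\Omega$, and a smooth function $\theta$ supported in $(-2\rho,2\rho)$ with $\theta=1$ on $[-\rho,\rho]$. For $h:\Gamma\to(-\rho,\rho)$ we set
\[
F_h=\{d<-\rho\}\cup\{y+t\nu(y):y\in\Gamma,\ -\rho\le t<h(y)\},\qquad\Phi_h=\mathrm{id}+\theta(d)\,(h\circ\pi)\nabla d,
\]
and $u_h=u_{F_h}$. If $\|h\|_\lip:=\|h\|_\infty+\|\nabla_\tau h\|_\infty$ is small, then $\Phi_h$ is bi-Lipschitz, $\Phi_h(F)=F_h$ and $|\nabla\Phi_h-I|\le C\|h\|_\lip$.

\section{The second variation}\label{sec:2nd}

From now on $(F,u)$ is a fixed critical pair. In this section we linearize the equilibrium condition and construct a finite-dimensional family of cavities that accounts for the directions in which the second variation is not positive.

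For $\psi\in H^1(\Gamma)$ let $u_\psi$ be the minimizer in $\A$ of
\begin{equation}\label{eq:upsi}
w\mapsto\int_{\Omega_F}Q(e(w))\,dx+\int_\Gamma\diver_\tau(\psi\sigma)\cdot w,
\end{equation}
taken to be zero in the components of $\Omega_F$ that do not reach $\partial\Omega$, where $\sigma=0$. The minimum value is $-\int_{\Omega_F}Q(e(u_\psi))$. From $\diver\sigma=0$ and $\sigma\nu=0$ we get, for smooth $w$,
\begin{equation}\label{eq:divtau}
\diver_\tau(\psi\sigma)=\sigma\nabla_\tau\psi-\psi(\partial_\nu\sigma)\nu,\qquad
\int_\Gamma\psi\,\sigma:e(w)=-\int_\Gamma\diver_\tau(\psi\sigma)\cdot w.
\end{equation}
With $V=\tr(\nabla^2\vp(\nu)\bB^2)+\partial_\nu Q(e(u))$, the \emph{second variation} is the quadratic form
\begin{equation}\label{eq:form}
\partial^2\F[\psi]=\int_\Gamma\big(\nabla^2\vp(\nu)\nabla_\tau\psi\cdot\nabla_\tau\psi-V\psi^2\big)-2\int_{\Omega_F}Q(e(u_\psi))\,dx .
\end{equation}
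This is the form used in \cite{Bon,CJP,FJM}.

\begin{definition}
The second variation is \emph{positive} if $\partial^2\F[\psi]>0$ for all $\psi\in H^1(\Gamma)\setminus\{0\}$ with $\int_\Gamma\psi=0$.
\end{definition}

Let $\G(h)(y)$ be the value of $H_{F_h}-Q(e(u_h))$ at $y+h(y)\nu(y)$. The classical first variation formula reads
\begin{equation}\label{eq:first}
\frac d{dt}\F(F_{h_t},u_{h_t})=\int_\Gamma\G(h_t)\,\dot h_t\det(I+h_t\bB).
\end{equation}

\begin{lemma}\label{lem:G}
Let $l\ge4$. Near $0\in C^{l,1/2}(\Gamma)$ the map $h\mapsto u_h\circ\Phi_h\in C^{l,1/2}(\overline\Omega_F)$ is analytic. The map $h\mapsto\G(h)\in C^{l-2,1/2}(\Gamma)$ is smooth, and it is analytic if $\vp$ is analytic in $\R^n\setminus\{0\}$. Its derivative at $0$ is
\[
L\psi=-\diver_\tau(\nabla^2\vp(\nu)\nabla_\tau\psi)-V\psi-\sigma:e(u_\psi),
\]
and $\int_\Gamma\psi L\psi=\partial^2\F[\psi]$.
\end{lemma}

\begin{proof}
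The function $u_h\circ\Phi_h$ solves a linear boundary value problem whose coefficients are rational in $\nabla\Phi_h$, and $\Phi_h$ is affine in $h$. For $h=0$ this problem is uniquely solvable in H\"older spaces on the components of $\Omega_F$ that reach $\partial\Omega$, by Korn's inequality and \cite{ADN}. This gives the first assertion. The second follows because $H_{F_h}=\diver\big(\nabla\vp(\nabla(d-h\circ\pi))\big)$ on $\partial F_h$.

We differentiate along $h=t\psi$ at $t=0$. The curvature contributes $-\diver_\tau(\nabla^2\vp(\nu)\nabla_\tau\psi)+\psi\,\partial_\nu\diver(\nabla\vp(\nabla d))$. Since $\partial_\nu\nabla d=0$ and $\partial_\nu\bB=-\bB^2$,
\begin{equation}\label{eq:dH}
\partial_\nu\diver(\nabla\vp(\nabla d))=-\tr(\nabla^2\vp(\nu)\bB^2).
\end{equation}
The derivative $\dot u$ of the elastic equilibrium satisfies $\diver\C e(\dot u)=0$ and vanishes on $\partial\Omega$. Differentiating the traction condition gives $\C e(\dot u)\nu=\sigma\nabla_\tau\psi-\psi(\partial_\nu\sigma)\nu$. By \eqref{eq:divtau} these are the Euler--Lagrange equations of \eqref{eq:upsi}, so $\dot u=u_\psi$ and the formula for $L$ follows. Finally, \eqref{eq:divtau} gives $\int_\Gamma\psi\,\sigma:e(u_\psi)=2\int_{\Omega_F}Q(e(u_\psi))$.
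\end{proof}

On $\Gamma$ we have $\sigma:e(u_\psi)=\sigma:\nabla_\tau u_\psi$, and by elliptic regularity the trace of $u_\psi$ is as regular as $\psi$, in Sobolev and in H\"older spaces. Thus the nonlocal term in $L$ has order one, and $L:C^{l,1/2}\to C^{l-2,1/2}$ is a Fredholm operator of index zero. For the same reason the form \eqref{eq:form}, restricted to functions of mean zero, has discrete spectrum, smooth eigenfunctions and only finitely many nonpositive eigenvalues. Let $f_1,\dots,f_N$ be an $L^2$-orthonormal basis of the sum of the corresponding eigenspaces, and let $f_0=1$. Then
\begin{equation}\label{eq:pos}
\partial^2\F[\psi]>0\qquad\text{if }\psi\ne0\text{ and }\int_\Gamma\psi f_i=0\text{ for }i=0,\dots,N.
\end{equation}
The second variation is positive exactly when $N=0$. We extend $f_0$ to $\R^n$ by $1$, and $f_i$ by $\theta(d)\,f_i\circ\pi$ for $i\ge1$.

\begin{proposition}\label{prop:family}
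For $a\in\R^N$ near $0$ there are $h_a\in C^\infty(\Gamma)$ and $\Lambda_0(a),\dots,\Lambda_N(a)\in\R$ such that $F^a:=F_{h_a}$ and $u^a:=u_{h_a}$ satisfy
\begin{equation}\label{eq:family}
H_{F^a}-Q(e(u^a))=\sum_{i=0}^N\Lambda_i(a)f_i\ \text{ on }\partial F^a,\qquad|F^a|=|F|,\qquad\int_{F^a}f_i-\int_Ff_i=a_i\quad(1\le i\le N).
\end{equation}
For every $l$, $(h_a,\Lambda_i(a))$ depends smoothly on $a$ near $0$ in the $C^l$-norm, and $h_0=0$, $\sum\Lambda_i(0)f_i=\Lambda$. If $\vp$ is analytic in $\R^n\setminus\{0\}$, then $\Red(a):=\F(F^a,u^a)$ is analytic near $0$.
\end{proposition}

\begin{proof}
The integrals in \eqref{eq:family} are polynomials in $h$. The linearization of \eqref{eq:family} at $a=0$ is
\[
(\psi,m_0,\dots,m_N)\mapsto\Big(L\psi-\sum_im_if_i,\ \int_\Gamma\psi f_0,\dots,\int_\Gamma\psi f_N\Big),
\]
which is Fredholm of index zero. An element of its kernel has $\int_\Gamma\psi L\psi=0$, so $\psi=0$ by \eqref{eq:pos}, and then all $m_i$ vanish. Hence the implicit function theorem applies in $C^{l,1/2}$ for every $l\ge4$, and by uniqueness the solutions agree for small $a$.

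If $h_a\in C^{l,1/2}$, then $Q(e(u^a))\in C^{l-1,1/2}$, and the curvature equation gives $h_a\in C^{l+1,1/2}$. So $h_a$ is smooth. By \eqref{eq:first} and \eqref{eq:family}, $\partial_i\Red=\Lambda_i$ for $i\ge1$, and these functions are analytic when $\vp$ is.
\end{proof}

\section{Expansion of the energy along rough competitors}\label{sec:exp}

The aim of this section is Proposition \ref{prop:exp}, which shows that the second variation bounds from below the behaviour of $\F$ along arbitrary sequences of competitors. To cover the degenerate case we expand around a cavity $F_h$, where $h$ is smooth and small in $C^{4,1/2}$. Constants do not depend on $h$.

Set $s=d-h\circ\pi$ and $\Psi(y,t)=y+(h(y)+t)\nu(y)$, so that $s(\Psi(y,t))=t$. Fix a smooth $\zeta:\R\to[0,1]$, supported in $(-\rho,\rho)$, with $\zeta(t)=1-t^2$ near $0$ and $\zeta(t)<1$ for $t\ne0$. Define
\[
\xi=\zeta(s)\nabla\vp(\nabla s),\qquad S=\int_{\partial^*E}\big(\vp(\nu_E)-\xi\cdot\nu_E\big)+\kappa\Ha(\Sigma).
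\]
On $\partial F_h$ we have $\xi\cdot\nu_{F_h}=\vp(\nu_{F_h})$ and $\diver\xi=H_{F_h}$. By \eqref{eq:ell},
\begin{equation}\label{eq:coer}
\vp(\nu_E)-\xi\cdot\nu_E\ge c\Big(s^2+\Big|\nu_E-\frac{\nabla s}{|\nabla s|}\Big|^2\Big)\ \text{ in }\{|s|<\rho\},\qquad\vp(\nu_E)-\xi\cdot\nu_E\ge c\ \text{ elsewhere}.
\end{equation}
The divergence theorem gives
\begin{equation}\label{eq:surf}
P_\vp(E)+\kappa\Ha(\Sigma)-P_\vp(F_h)=S+\int(\chi_E-\chi_{F_h})\diver\xi\,dx.
\end{equation}

Let $\hat u\in C^3_c(\Omega';\R^n)$ be an extension of the restriction of $u_h$ to $\Omega_{F_h}$, and let $\hat\sigma=\C e(\hat u)$. We obtain it by applying a fixed linear extension operator to $u_h\circ\Phi_h$ and composing with $\Phi_h^{-1}$. By Lemma \ref{lem:G}, $\hat u$ converges in $C^3$ as $h\to0$ in $C^{4,1/2}$. Set
\[
w=(v-\hat u)\chi_{\Omega\setminus E},\qquad D=S+\int_\Omega Q(e(w))\,dx.
\]
Since $\hat u=u_0$ on $\partial\Omega$, we have $w\in GSBD^2(\Omega')$ and $J_w\subset\Sigma\cup\partial^*E$ up to a null set. Expanding $Q$ and using \eqref{eq:surf} we obtain the identity
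\begin{equation}\label{eq:id}
\F(E,v)-\F(F_h,u_h)=D+\int(\chi_E-\chi_{F_h})\big(\diver\xi-Q(e(\hat u))\big)\,dx+\int_{\Omega'}\hat\sigma:e(w)\,dx.
\end{equation}
An index $k$ will denote the objects associated with $h_k$ and $(E_k,v_k)$; in particular $F_k=F_{h_k}$ and $u_k=u_{h_k}$.

\begin{proposition}\label{prop:exp}
Let $h_k\to0$ in $C^{4,1/2}(\Gamma)$ and $q_k\to\Lambda$ in $C^1(\overline\Omega)$, with $H_{F_k}-Q(e(u_k))=q_k$ on $\partial F_k$. Let $(E_k,v_k)\in X(u_0)$ satisfy
\[
|E_k\Delta F|\to0,\qquad S_k\to0,\qquad D_k>0,\qquad\int(\chi_{E_k}-\chi_{F_k})q_k\,dx=0.
\]
Then there is $\psi\in H^1(\Gamma)$ such that, along a subsequence and for every continuous $f$,
\begin{equation}\label{eq:meas}
\frac1{\sqrt{D_k}}\int(\chi_{E_k}-\chi_{F_k})f\,dx\to\int_\Gamma\psi f,\qquad\frac{|E_k\Delta F_k|}{\sqrt{D_k}}\to\|\psi\|_{L^1(\Gamma)},
\end{equation}
and
\[
\ell:=\lim_{k\to\infty}\frac{\F(E_k,v_k)-\F(F_k,u_k)}{D_k}\ge\frac12\partial^2\F[\psi].
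\]
If $\psi=0$, then $\ell=1$.
\end{proposition}

We need two lemmata. The first is a Lipschitz approximation, obtained by slicing and a maximal function argument as in \cite{DLS}. No minimality of $E$ is assumed.

\begin{lemma}\label{lem:lip}
For every $\eta\in(0,1)$ there are $\eps_0,C>0$ with the following property. If $S+|E\Delta F_h|\le\eps_0$, there are a Lipschitz function $\psi$ on $\Gamma$ with $|\nabla_\tau\psi|\le\eta$ and a set $K\subset\Gamma$ such that, for $G=F_{h+\psi}$,
\begin{gather}
\|\psi\|_{H^1}^2+\|\psi\|_\infty^{n+1}+\Ha(\Gamma\setminus K)+\Ha(\partial^*E\,\Delta\,\partial G)\le CS,\label{eq:lip1}\\
|E\Delta G|\le CS^{\frac n{n-1}}.\label{eq:lip2}
\end{gather}
Moreover, for $y\in K$ the point $\Psi(y,\psi(y))$ belongs to $\partial^*E$, and $\nu_E=\nu_G$ there.
\end{lemma}

\begin{proof}
\textbf{Step 1: slicing.} Let $I=(-\rho,\rho)$ and $\hat E=\Psi^{-1}(E)\cap(\Gamma\times I)$. We give $\Gamma\times I$ the product metric and write $\bn=(\bn',\bn_t)$ for the outer normal of $\hat E$ and $\partial_t$ for the vertical unit vector. For Borel sets $T\subset\Gamma$ define
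\[
\mu(T)=\int_{\partial^*\hat E\cap(T\times I)}\big(t^2+|\bn-\partial_t|^2\big).
\]
The map $\Psi$ is a diffeomorphism with uniform bounds and $s\circ\Psi=t$. Hence \eqref{eq:coer} gives $\mu(\Gamma)\le CS$.

We use the slicing theorem \cite[Section 3.11]{AFP} in local charts. For a.e.\ $y$ the slice $\hat E_y$ is a finite union of intervals, whose endpoints in $I$ form the slice of $\partial^*\hat E$. We have $\bn_t>0$ at the right endpoints and $\bn_t<0$ at the left ones. By the coarea formula, the integral of $|\bn_t|$ over a subset of $\partial^*\hat E$ equals the integral over $\Gamma$ of the number of points in its slices. The signs of $\bn_t$ alternate along a slice and $1=\bn_t+\frac12|\bn-\partial_t|^2$, so
\begin{equation}\label{eq:column}
\Ha(\partial^*\hat E\cap(T\times I))\le\Ha(T)+\mu(T).
\end{equation}

Let $Y$ be the set of $y$ for which $\hat E_y$ is not of the form $(-\rho,t)$ with $t\in I$. We claim that $\Ha(Y)\le CS$. The set of $y$ whose slice has a left endpoint in $I$ has measure at most $\int_{\{\bn_t<0\}}|\bn_t|\le\mu(\Gamma)$. For the remaining $y\in Y$ the slice is empty or equal to $I$. Then the normal line through $y$ contains a segment of length $\rho/2$ in $(E\Delta F_h)\cap O$, where $O=\Omega'\cap\{|d|>\rho/4\}$. By \eqref{eq:coer}, the perimeter of $E\Delta F_h$ in $O$ is at most $CS$, and its volume is at most $\eps_0$. The relative isoperimetric inequality in the finitely many components of $O$ gives $|(E\Delta F_h)\cap O|\le CS^{n/(n-1)}$. The claim follows.

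\textbf{Step 2: the function $\psi$.} Let $\psi^0(y)=|\hat E_y|-\rho$, so that $\hat E_y=(-\rho,\psi^0(y))$ for $y\notin Y$. Testing with vector fields on $\Gamma$ shows that $\psi^0\in BV(\Gamma)$. Using \eqref{eq:column},
\[
|D\psi^0|(T)\le\int_{\partial^*\hat E\cap(T\times I)}|\bn'|\le\mu(T)^{1/2}\big(\Ha(T)+\mu(T)\big)^{1/2}.
\]
For $\eps\in(0,1)$ let $K_0$ be the set of $y$ such that $\mu(B)\le\eps\Ha(B)$ for all geodesic balls $B$ centred at $y$. The weak maximal inequality gives $\Ha(\Gamma\setminus K_0)\le CS/\eps$. On $K_0$ the maximal function of $|D\psi^0|$ is at most $2\sqrt\eps$. By the Poincar\'e inequality (see \cite[Theorem 5.34]{AFP}), $\psi^0$ is therefore $C\sqrt\eps$-Lipschitz on the intersection of $K_0$ with each component of $\Gamma$, after removing a null set. Fix $\eps$ with $C\sqrt\eps\le\eta$, and extend this function to an $\eta$-Lipschitz function $\psi$ on each component, with $|\psi|\le\rho$.

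For a.e.\ $y\in K_0\setminus Y$ the point $(y,\psi(y))$ lies in $\partial^*\hat E$, and $\bn_t>0$ there. Two rectifiable sets have the same tangent planes almost everywhere on their intersection. So $\bn$ is the upward normal of the graph of $\psi$ for a.e.\ such $y$. Let $K$ be the set of $y\in K_0\setminus Y$ with these properties. Then $\Ha(\Gamma\setminus K)\le CS$, and the last assertion of the lemma holds.

\textbf{Step 3: the estimates.} Over $K$ we have $|\nabla_\tau\psi|\le C|\bn-\partial_t|$, hence $\int_K(\psi^2+|\nabla_\tau\psi|^2)\le C\mu(\Gamma)$. The integral over $\Gamma\setminus K$ is at most $C\Ha(\Gamma\setminus K)$. Also $\|\psi\|_\infty^{n+1}\le C\|\psi\|_{L^2}^2$, because $\psi$ is $1$-Lipschitz. In particular $G$ is well defined if $\eps_0$ is small.

Up to a null set, $\partial G\setminus\partial^*E$ lies over $\Gamma\setminus K$, so it has measure at most $CS$. The same bound holds for the part of $\partial^*E$ outside $\Psi(\Gamma\times I)$, by \eqref{eq:coer}, and for the part over $\Gamma\setminus K$, by \eqref{eq:column}. The part of $\partial^*\hat E$ over $K$ which is not on the graph has empty slices for a.e.\ $y$. Thus $\bn_t=0$ almost everywhere on it, and its measure is at most $\mu(\Gamma)$. This proves \eqref{eq:lip1}. Finally, the reduced boundary of $E\Delta G$ is contained in $\partial^*E\,\Delta\,\partial G$ up to a null set, and \eqref{eq:lip2} follows from the isoperimetric inequality.
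\end{proof}

The second lemma removes the jumps of the displacement outside a Lipschitz graph.

\begin{lemma}\label{lem:sob}
There are $\eta\in(0,1)$ and $\beta_0,C>0$ with the following property. Let $\|\vartheta\|_\lip\le2\eta$ and $U=\Omega'\setminus\overline{F_\vartheta}$. Let $w\in GSBD^2(U)$ vanish outside $\Omega$, with $\beta:=\Ha(J_w)\le\beta_0$. Then there are $z\in H^1(\Omega';\R^n)$ and $\omega\subset U$ such that
\[
|\omega|\le C\beta^{\frac n{n-1}},\qquad\|z\|_{H^1(\Omega')}\le C\|e(w)\|_{L^2(U)},
\]
$e(z)=e(w)$ a.e.\ in $U\setminus\omega$, and $z=0$ a.e.\ in $\Omega'\setminus(\Omega\cup\omega)$.
\end{lemma}

\begin{proof}
For small $\eta$ all the sets $\partial U$ are Lipschitz graphs in the same cylinders, with a common Lipschitz constant. So Theorem \ref{thm:CCS} gives $z\in H^1(U)$ and $\omega$ with a uniform constant.

Let $Z$ be a component of $\Omega'\setminus\overline F$. Fix a ball $B\subset Z\cap\{d>2\rho\}$, chosen outside $\Omega$ if $Z\not\subset\Omega$. Korn's inequality gives
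\[
\|f\|_{H^1(Z)}\le C\big(\|e(f)\|_{L^2(Z)}+\|f\|_{L^2(B)}\big).
\]
We apply it to $f=z\circ\Phi_\vartheta$, for which $|e(f)|\le(|e(z)|+C\eta|\nabla z|)\circ\Phi_\vartheta$ and $f=z$ in $B$. For small $\eta$ the gradient term can be absorbed, and we obtain the same inequality for $z$ in $\Phi_\vartheta(Z)$.

If $Z\not\subset\Omega$ and $\beta_0$ is small, then $z$ vanishes on half of $B$. The Korn--Poincar\'e inequality then gives $\|z\|_{L^2(B)}\le C\|e(z)\|_{L^2(B)}$. If $Z\subset\Omega$, we get the same bound after subtracting from $z$ an infinitesimal rigid motion in $\Phi_\vartheta(Z)$, which does not change $e(z)$. Thus $\|z\|_{H^1(U)}\le C\|e(w)\|_{L^2(U)}$. To finish, extend $z\circ\Phi_\vartheta$ from $\Omega'\setminus\overline F$ to $\Omega'$ and compose with $\Phi_\vartheta^{-1}$.
\end{proof}

From now on $\eta$ is the constant of Lemma \ref{lem:sob}. By \eqref{eq:lip1} and \eqref{eq:lip2}, $|E\Delta F_h|^2\le CS$. Since $\nabla s/|\nabla s|$ is a Lipschitz extension of $\nu_{F_h}$, this and \eqref{eq:coer} give
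\begin{equation}\label{eq:DD}
\D(E,v;F_h)\le CD\qquad\text{if }S+|E\Delta F_h|\le\eps_0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
\textbf{Step 1: compactness.} Let $\psi_k$, $K_k$, $G_k$ be given by Lemma \ref{lem:lip}, and let $U_k=\Omega'\setminus\overline{G_k}$. For large $k$ we have $\|h_k+\psi_k\|_\lip\le2\eta$. The set $J_{w_k}\cap U_k$ is contained in $\Sigma_k\cup(\partial^*E_k\setminus\partial G_k)$, so its measure is at most $CS_k$. Let $z_k$ and $\omega_k$ be given by Lemma \ref{lem:sob}, and put $\eps_k=\sqrt{D_k}$. Since $S_k\to0$ and $S_k\le\eps_k^2$,
\begin{equation}\label{eq:small}
|E_k\Delta G_k|+|\omega_k|\le CS_k^{\frac n{n-1}}=o(S_k),\qquad\|\psi_k\|_\infty\to0,\qquad\|\psi_k\|_{H^1}+\|z_k\|_{H^1}\le C\eps_k.
\end{equation}
The first quantity is both $o(\eps_k)$ and $o(\eps_k^2)$; we do not need $\eps_k\to0$. Along a subsequence,
\[
\psi_k/\eps_k\rightharpoonup\psi\ \text{ in }H^1(\Gamma),\qquad z_k/\eps_k\rightharpoonup z\ \text{ in }H^1(\Omega'),
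\]
and both sequences converge strongly in $L^2$. The limit $z$ vanishes outside $\Omega$, so $z\in\A$. By \eqref{eq:small} we may replace $E_k$ by $G_k$ in \eqref{eq:meas}, which then follows by integrating in normal coordinates.

\textbf{Step 2: lower semicontinuity.} We claim that
\begin{equation}\label{eq:lsc}
\int_\Gamma\Big(\frac12\nabla^2\vp(\nu)\nabla_\tau\psi\cdot\nabla_\tau\psi+\vp(\nu)\psi^2\Big)+\int_{\Omega_F}Q(e(z))\,dx\le1.
\end{equation}
Let $K_k'=K_k\cap\{|\nabla_\tau\psi_k|\le S_k^{1/4}\}$. By \eqref{eq:lip1}, $\Ha(\Gamma\setminus K_k')\to0$. For $y\in K_k'$, the normal $\nu_{E_k}$ at $x=\Psi_k(y,\psi_k(y))$ is a positive multiple of $\nabla s_k-\nabla(\psi_k\circ\pi)$. Uniformly in $y$, we have $\nabla s_k(x)\to\nu(y)$ and $\nabla(\psi_k\circ\pi)(x)=(I+o(1))\nabla_\tau\psi_k(y)$. Taylor's formula gives
\[
\vp(\nu_{E_k})-\xi_k\cdot\nu_{E_k}=(1+o(1))\Big(\frac12\nabla^2\vp(\nu)\nabla_\tau\psi_k\cdot\nabla_\tau\psi_k+\vp(\nu)\psi_k^2\Big),
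\]
and the area element of the graph tends to $1$ uniformly on $K_k'$. Moreover $\chi_{K_k'}(\psi_k,\nabla_\tau\psi_k)/\eps_k\rightharpoonup(\psi,\nabla_\tau\psi)$ in $L^2$. So the first integral in \eqref{eq:lsc} is at most $\liminf S_k/\eps_k^2$. In the same way,
\[
\chi_{U_k\setminus\omega_k}e(w_k)/\eps_k=\chi_{U_k\setminus\omega_k}e(z_k)/\eps_k\rightharpoonup\chi_{\Omega_F}e(z)\quad\text{in }L^2(\Omega').
\]
So the second integral is at most $\liminf\eps_k^{-2}\int Q(e(w_k))$. Adding the two bounds gives \eqref{eq:lsc}.

\textbf{Step 3: the first integral in \eqref{eq:id}.} By assumption we may replace $\diver\xi_k-Q(e(\hat u_k))$ in it by $g_k=\diver\xi_k-Q(e(\hat u_k))-q_k$. These functions vanish on $\partial F_k$ and converge in $C^1$ to a function $g$. Near $\Gamma$,
\[
g=-2d\,\vp(\nabla d)+(1-d^2)\diver(\nabla\vp(\nabla d))-Q(e(\hat u))-\Lambda,
\]
where $\hat u$ corresponds to $h=0$. By \eqref{eq:dH}, $\partial_\nu g=-2\vp(\nu)-V$ on $\Gamma$. Now $g_k(\Psi_k(y,t))=t(\partial_\nu g(y)+o(1))$ uniformly for $|t|\le\|\psi_k\|_\infty$. Replacing $E_k$ by $G_k$ with the help of \eqref{eq:small}, we get
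\begin{equation}\label{eq:R1}
\frac1{\eps_k^2}\int(\chi_{E_k}-\chi_{F_k})g_k\,dx\to-\frac12\int_\Gamma(2\vp(\nu)+V)\psi^2.
\end{equation}

\textbf{Step 4: the second integral in \eqref{eq:id}.} We have $e(w_k)=0$ in $E_k$ and $e(w_k)=e(z_k)$ in $U_k\setminus\omega_k$. Hence
\[
\Big|\int_{\Omega'}\hat\sigma_k:e(w_k)\,dx-\int_{U_k}\hat\sigma_k:e(z_k)\,dx\Big|\le C\big(|G_k\setminus E_k|+|\omega_k|\big)^{1/2}\eps_k=o(\eps_k^2).
\]
Since $z_k$ is a Sobolev function we can integrate by parts:
\[
\int_{U_k}\hat\sigma_k:e(z_k)\,dx=-\int_{U_k}\diver\hat\sigma_k\cdot z_k\,dx-\int_{\partial G_k}\hat\sigma_k\nu_{G_k}\cdot z_k.
\]
The volume integral on the right is $o(\eps_k^2)$. Indeed, $\diver\hat\sigma_k=0$ in $\Omega\setminus F_k$. Outside $\Omega$ the function $z_k$ vanishes except in $\omega_k$, which contributes at most $C|\omega_k|^{1/2}\eps_k$. In $F_k\setminus G_k$ we have $|\diver\hat\sigma_k|\le C|s_k|$, so this region contributes at most $C(\int_\Gamma|\psi_k|^3)^{1/2}\eps_k$.

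We parametrize $\partial G_k$ by $x_k(y)=\Psi_k(y,\psi_k(y))$. Then
\[
\nu_{G_k}\,d\Ha(x)=\big(\nabla s_k-\nabla(\psi_k\circ\pi)\big)(x_k(y))\,\det\big(I+(h_k+\psi_k)\bB\big)\,d\Ha(y).
\]
The fields $\hat\sigma_k\nabla s_k$ vanish on $\partial F_k$ and converge in $C^1$ near $\Gamma$. Hence $(\hat\sigma_k\nabla s_k)\circ x_k=\psi_k\big((\partial_\nu\sigma)\nu+o(1)\big)$ uniformly, and
\[
-\int_{\partial G_k}\hat\sigma_k\nu_{G_k}\cdot z_k=\int_\Gamma\Big(\sigma\nabla_\tau\psi_k-\psi_k(\partial_\nu\sigma)\nu+o(1)\big(|\psi_k|+|\nabla_\tau\psi_k|\big)\Big)\cdot z_k\circ x_k.
\]
Integration along the normal lines gives $\|z_k\circ x_k-z_k\|_{L^2(\Gamma)}^2\le C\|h_k+\psi_k\|_\infty\|\nabla z_k\|_{L^2}^2$. By compactness of the trace, $z_k\circ x_k/\eps_k\to z$ strongly in $L^2(\Gamma)$. Recalling \eqref{eq:divtau}, we conclude that
\begin{equation}\label{eq:R2}
\frac1{\eps_k^2}\int_{\Omega'}\hat\sigma_k:e(w_k)\,dx\to\int_\Gamma\diver_\tau(\psi\sigma)\cdot z.
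\end{equation}

\textbf{Step 5: conclusion.} From \eqref{eq:id}, \eqref{eq:R1} and \eqref{eq:R2},
\[
\ell=1-\frac12\int_\Gamma(2\vp(\nu)+V)\psi^2+\int_\Gamma\diver_\tau(\psi\sigma)\cdot z,
\]
which equals $1$ if $\psi=0$. In general, \eqref{eq:lsc} gives
\[
\ell\ge\frac12\int_\Gamma\big(\nabla^2\vp(\nu)\nabla_\tau\psi\cdot\nabla_\tau\psi-V\psi^2\big)+\int_{\Omega_F}Q(e(z))\,dx+\int_\Gamma\diver_\tau(\psi\sigma)\cdot z.
\]
Since $u_\psi$ minimizes \eqref{eq:upsi}, the right-hand side is at least $\frac12\partial^2\F[\psi]$.
\end{proof}

\section{Local minimality}\label{sec:min}

We can now state and prove the main results. Closeness is always meant in the sense of Definition \ref{def:close}.

\begin{theorem}\label{thm:main}
Let $(F,u)$ be a critical pair. Its second variation is positive if and only if there are $\delta,c>0$ such that
\begin{equation}\label{eq:main}
\F(E,v)\ge\F(F,u)+c\,\D(E,v;F)
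\end{equation}
for every $(E,v)$ which is $\delta$-close to $(F,u)$. In this case
\[
c_*:=\frac12\inf\Big\{\partial^2\F[\psi]:\psi\in H^1(\Gamma),\ \int_\Gamma\psi=0,\ \int_\Gamma|\psi|=1\Big\}
\]
is positive, and it is the optimal constant in
\begin{equation}\label{eq:sharp}
\F(E,v)\ge\F(F,u)+c\,|E\Delta F|^2.
\end{equation}
That is, if $c<c_*$ there is $\delta>0$ such that \eqref{eq:sharp} holds for all $\delta$-close pairs, and if $c>c_*$ there is no such $\delta$.
\end{theorem}

To recover the estimate of \cite[Theorem 5.1]{CJP}, take $n=2$, $\vp=|\cdot|$ and $\kappa=1$. A competitor of finite energy in that paper defines a pair in $X(u_0)$ for which $\F$ is no larger than the energy used there. Closeness of the starshaped boundaries in the Hausdorff distance gives (C3) and the smallness of $|E\Delta F|$.

The next theorem makes no assumption on the second variation. It reduces to \eqref{eq:main} when $N=0$.

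\begin{theorem}\label{thm:red}
Let $(F,u)$ be a critical pair and let $(F^a,u^a)$ be as in Proposition \ref{prop:family}. There are $\delta,c>0$ such that every $(E,v)$ which is $\delta$-close to $(F,u)$ satisfies
\[
\F(E,v)\ge\F(F^a,u^a)+c\,\D(E,v;F^a),\qquad\text{where }a_i=\int_Ef_i\,dx-\int_Ff_i\,dx,\quad1\le i\le N.
\]
\end{theorem}

\begin{corollary}\label{cor:deg}
Let $(F,u)$ be a critical pair. Suppose that, for some $l$, we have $\F(F_h,u_h)\ge\F(F,u)$ for all smooth $h$ which are small enough in $C^l(\Gamma)$ and satisfy $|F_h|=|F|$. Then there is $\delta>0$ such that $\F(E,v)\ge\F(F,u)$ for all $\delta$-close pairs $(E,v)$. If $\vp$ is analytic in $\R^n\setminus\{0\}$, there are also $c>0$ and $\gamma\ge2$ such that, for these pairs,
\[
\F(E,v)\ge\F(F,u)+c\inf\big\{|E\Delta F^b|^\gamma:\F(F^b,u^b)=\F(F,u)\big\}.
\]
\end{corollary}

Conditions (C1)--(C3) enter only through the following lemma.

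\begin{lemma}\label{lem:W}
Let $(E_k,v_k)$ be $\frac1k$-close to $(F,u)$, with $\limsup\F(E_k,v_k)\le\F(F,u)$, and let $h_k\to0$ in $C^{4,1/2}(\Gamma)$. Then $S_k\to0$.
\end{lemma}

\begin{proof}
It is enough to prove
\begin{equation}\label{eq:W}
\liminf_{k\to\infty}\W(v_k)\ge\W(u).
\end{equation}
Indeed, \eqref{eq:W} implies $\limsup\big(P_\vp(E_k)+\kappa\Ha(\Sigma_k)\big)\le P_\vp(F)$, and then $S_k\to0$ by \eqref{eq:surf}. We may assume that the same condition in Definition \ref{def:close} holds for all $k$. Under (C1) there is nothing to prove, and under (C2) we apply Theorem \ref{thm:CC} in $\Omega_F$.

Assume (C3), fix a small $t>0$, and let $U=\Omega'\cap\{d>t\}$. The jump set of $v_k-u$ in $U$ has measure at most $1/k$ for large $k$. Lemma \ref{lem:sob} with $\vartheta\equiv t$ gives sets $\omega_k$ with $|\omega_k|\to0$, and functions $z_k$ bounded in $H^1(\Omega')$ by a constant independent of $t$. A weak limit $z$ of the $z_k$ belongs to $\A$, so $\int_{\Omega_F}\sigma:e(z)=0$. Since $e(v_k)=e(u+z_k)$ in $U\setminus\omega_k$, we get
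\[
\liminf_{k\to\infty}\W(v_k)\ge\int_{U\cap\Omega}Q(e(u+z))\,dx\ge\int_{U\cap\Omega}Q(e(u))\,dx-\int_{\{0<d<t\}}\sigma:e(z)\,dx\ge\W(u)-C\sqrt t.
\]
Letting $t\to0$ proves \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Suppose that there are $\frac1k$-close pairs $(E_k,v_k)$, with parameters $a^k\to0$, such that
\begin{equation}\label{eq:contra}
\F(E_k,v_k)-\Red(a^k)<\frac1k\,\D(E_k,v_k;F^{a^k}).
\end{equation}
We take $h_k=h_{a^k}$ and $q_k=\sum_i\Lambda_i(a^k)f_i$. Since $\D(E_k,v_k;F_k)\le C(1+\F(E_k,v_k))$, the energies are bounded and $\limsup\F(E_k,v_k)\le\F(F,u)$. By Lemma \ref{lem:W}, $S_k\to0$, so \eqref{eq:DD} holds for large $k$. Moreover $D_k>0$, since otherwise both sides of \eqref{eq:contra} would vanish by \eqref{eq:DD} and \eqref{eq:id}.

By the choice of $a^k$ we have $\int(\chi_{E_k}-\chi_{F_k})f_i\,dx=0$ for $i=0,\dots,N$. Hence Proposition \ref{prop:exp} applies, and by \eqref{eq:meas} its limit $\psi$ is orthogonal to $f_0,\dots,f_N$. If $\psi=0$ then $\ell=1$, and if $\psi\neq0$ then $\ell>0$ by \eqref{eq:pos}. But \eqref{eq:contra} and \eqref{eq:DD} give $\ell\le0$, a contradiction.
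\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the second variation is positive, then $N=0$ and Theorem \ref{thm:red} gives \eqref{eq:main}. The lowest eigenvalue of \eqref{eq:form} on functions of mean zero is then positive, so $c_*>0$.

Suppose that, for some $c$, \eqref{eq:sharp} fails along a sequence of $\frac1k$-close pairs. As in the previous proof, Proposition \ref{prop:exp} applies with $h_k=0$ and $q_k=\Lambda$. By \eqref{eq:meas} we obtain $\int_\Gamma\psi=0$ and $\ell\le c\|\psi\|_{L^1}^2$. This excludes $\psi=0$, and so $c\ge c_*$.

Conversely, suppose that \eqref{eq:sharp} holds for all $\delta$-close pairs. Given a smooth $\psi$ of mean zero, choose constants $m_t=O(t^2)$ such that $h_t=t\psi+m_t$ satisfies $|F_{h_t}|=|F|$. For small $t$ the pair $(F_{h_t},u_{h_t})$ is $\delta$-close to $(F,u)$. By the volume constraint we may replace $\G(h_t)$ by $\G(h_t)-\Lambda=tL\psi+O(t^2)$ in \eqref{eq:first}. Therefore
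\[
\F(F_{h_t},u_{h_t})-\F(F,u)=\frac{t^2}2\partial^2\F[\psi]+O(t^3),\qquad|F_{h_t}\Delta F|=|t|\,\|\psi\|_{L^1}+O(t^2).
\]
It follows that $\frac12\partial^2\F[\psi]\ge c\|\psi\|_{L^1}^2$, and by density this holds for all $\psi\in H^1(\Gamma)$ of mean zero. Hence $c\le c_*$. Since \eqref{eq:main} implies \eqref{eq:sharp}, this also shows that \eqref{eq:main} forces the second variation to be positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deg}]
Since $h_a\to0$ in $C^l$ as $a\to0$, we have $\Red\ge\Red(0)$ on a small closed ball centred at $0$. The first assertion now follows from Theorem \ref{thm:red}, because $|a|\le C|E\Delta F|$.

Let $\mathcal Z$ be the set of points of this ball where $\Red=\Red(0)$. If $\vp$ is analytic then so is $\Red$, and the \L ojasiewicz inequality \cite{Lo} gives $\Red(a)-\Red(0)\ge c\dist(a,\mathcal Z)^\gamma$ near $0$, for some $\gamma\ge2$. If $b\in\mathcal Z$ is nearest to $a$, Theorem \ref{thm:red} yields
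\[
\F(E,v)-\F(F,u)\ge c\big(|a-b|^\gamma+|E\Delta F^a|^2\big).
\]
We conclude by using $|E\Delta F^b|\le|E\Delta F^a|+C|a-b|$.
\end{proof}

\begin{remark}
For the relaxed functional one can say exactly when (C1)--(C3) may be dropped. Let $\vp=|\cdot|$, $\kappa=2$, and let $\Omega$ be a ball. The compactness and semicontinuity results of \cite[Section 5]{CF} give the following. If $(E_k,v_k)$ has bounded energy and $|E_k\Delta F|\to0$, then along a subsequence there is $(F,v)\in X(u_0)$ with $\W(v)\le\liminf\W(v_k)$ and $\F(F,v)\le\liminf\F(E_k,v_k)$. Suppose that
\begin{equation}\label{eq:nocrack}
\F(F,v)>\F(F,u)\qquad\text{whenever }(F,v)\in X(u_0)\text{ and }\W(v)<\W(u),
\end{equation}
that is, cracking the solid $\Omega_F$ never pays. Then \eqref{eq:W} follows from $|E_k\Delta F|\to0$ and $\limsup\F(E_k,v_k)\le\F(F,u)$ alone. So the results of this section hold for all pairs with $|E|=|F|$ and $|E\Delta F|\le\delta$. Conversely, if \eqref{eq:main} holds for all such pairs, the choice $E=F$ gives \eqref{eq:nocrack}.
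\end{remark}

\section{The case of the ball}\label{sec:ball}

We apply the criterion to a spherical cavity under radial stretching, which was studied for $n=2$ in \cite[Section 6]{CJP}. The same example shows that some condition on the displacement is needed in Definition \ref{def:close}.

Let $\Omega=B_R$, $F=B_r$, $u_0(x)=\alpha x$ and $\vp=|\cdot|$. Let $\C M=2\mu M+\lambda(\tr M)I$ on symmetric matrices, with $\mu>0$ and $2\mu+n\lambda>0$. The elastic equilibrium is
\begin{equation}\label{eq:radial}
u(x)=b\Big(x+m\frac{r^nx}{|x|^n}\Big),\qquad m=\frac{2\mu+n\lambda}{2\mu(n-1)},\qquad b=\frac\alpha{1+m(r/R)^n}.
\end{equation}
A direct computation gives $\sigma=2\mu nmb\,(I-\nu\otimes\nu)$ on $\Gamma$ and
\begin{equation}\label{eq:Qball}
Q(e(u))=\frac n2(2\mu+n\lambda)b^2+\mu n(n-1)m^2b^2\Big(\frac r{|x|}\Big)^{2n}.
\end{equation}
In particular $(F,u)$ is critical.

\begin{proposition}\label{prop:ball}
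There is $c_0=c_0(n,\lambda,\mu)>0$ such that, if $0<\alpha^2r<c_0$, then $(B_r,u)$ has positive second variation for every $R>r$, and hence satisfies \eqref{eq:main}. If in addition $R$ is large enough, there are crack-free pairs $(E,v)$ with $E$ smooth, $|E|=|B_r|$, $|E\Delta B_r|$ arbitrarily small and $\F(E,v)<\F(B_r,u)$.
\end{proposition}

\begin{proof}
We have
\[
\partial^2\F[\psi]=\int_\Gamma\Big(|\nabla_\tau\psi|^2-\frac{n-1}{r^2}\psi^2\Big)-\int_\Gamma\partial_\nu Q(e(u))\,\psi^2-2\int_{\Omega_F}Q(e(u_\psi))\,dx.
\]
This form is invariant under $O(n)$, so spherical harmonics of different degrees are orthogonal with respect to it. We may therefore treat the degree one and the higher degrees separately. We extend $u_\psi$ by zero outside $B_R$.

If $\psi$ contains only degrees at least two, the first integral is at least $\frac12\int_\Gamma|\nabla_\tau\psi|^2$. The second term is nonnegative by \eqref{eq:Qball}. By \eqref{eq:divtau}, $\diver_\tau(\psi\sigma)$ is orthogonal to the infinitesimal rigid motions. The Korn and trace inequalities in $B_{2r}\setminus B_r$ then give
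\[
2\int_{\Omega_F}Q(e(u_\psi))\,dx=-\int_\Gamma\diver_\tau(\psi\sigma)\cdot u_\psi\le C|\alpha|\,r^{1/2}\|\nabla_\tau\psi\|_{L^2}\|e(u_\psi)\|_{L^2},
\]
where $C=C(n,\lambda,\mu)$. So the elastic term is at most $C\alpha^2r\|\nabla_\tau\psi\|_{L^2}^2$, and $\partial^2\F[\psi]>0$ if $c_0$ is small.

If $\psi=p\cdot\nu$ with $p\in\R^n\setminus\{0\}$, the first integral vanishes. Formula \eqref{eq:radial} defines $u$ in $\R^n\setminus\{0\}$. The translate $u(\cdot-tp)$ is traction-free on $\partial B_r(tp)$, and its energy density there does not depend on $t$. Differentiating at $t=0$, we find that $z=-bmr^n\partial_p(x|x|^{-n})$ satisfies
\[
\diver\C e(z)=0\ \text{ in }\R^n\setminus B_r,\qquad\C e(z)\nu=\diver_\tau(\psi\sigma),\quad\sigma:e(z)=-\psi\,\partial_\nu Q(e(u))\ \text{ on }\Gamma.
\]
Since $z$ decays like $|x|^{-n}$, we may test the equation with $z$ and with $u_\psi$. Using \eqref{eq:divtau},
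\[
-\int_\Gamma\partial_\nu Q(e(u))\,\psi^2=2\int_{\R^n\setminus B_r}Q(e(z))\,dx,\qquad\int_{\Omega_F}\C e(z):e(u_\psi)\,dx=2\int_{\Omega_F}Q(e(u_\psi))\,dx.
\]
Therefore $\partial^2\F[\psi]=2\int_{\R^n\setminus B_r}Q(e(z)-e(u_\psi))\,dx$. This is positive because $e(z)$ does not vanish identically outside $B_R$.

For the last assertion take $E=B_{r'}\cup(B_R\setminus\overline B_{R-\eps})$, with $r'$ chosen so that $|E|=|B_r|$, and $v=0$ in $B_R$. Then $|E\Delta B_r|\to0$ as $\eps\to0$, and $\F(E,v)\le3\Ha(\partial B_R)$. On the other hand, $b\to\alpha$ as $R\to\infty$, so by \eqref{eq:Qball} the energy $\W(u)$ grows like $R^n$.
\end{proof}

\end{document}
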